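# Optimal inference from local measurements for subcritical singular SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semilinear stochastic heat equation with additive noise is observed at spatial resolution $\delta$ around one point, over a fixed time interval. Estimators of the diffusivity with the optimal rate $\delta$ were known for nonlinearities of order below one and for the Burgers equation. We show that scaling subcriticality is enough. We construct a rate-optimal, asymptotically normal estimator whose limit law does not depend on the unknown nonlinearity. It applies to singular equations such as KPZ and $\Phi^4_3$. Sufficiently singular nonlinearities can themselves be estimated from the same data: for KPZ, the coupling constant is recovered at rate $\delta^{1/2}$. Both results follow from a short-distance expansion of local statistics of singular SPDEs.

## 1. Introduction

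Consider
$$\partial_tX=\vartheta\Delta X+F(X,\nabla X)+\sigma\xi,\tag{1}$$
where $\xi$ is Gaussian and white in time. We observe spatial averages of $X$ at resolution $\delta\to0$ around one point, during a fixed time. For which $F$ can $\vartheta$ be estimated at the same rate as in the linear case? Can $F$ be estimated too?

Zooming in to scale $\delta$ multiplies the nonlinearity by a power $\delta^\nu$. We call $\nu$ the *gap*. The equation is *subcritical* if $\nu>0$.

**Known results.**

- Altmeyer and Reiß [AR] introduced the augmented maximum likelihood estimator (MLE) for linear equations and proved that its rate $\delta$ is optimal. Janák and Reiß [JR] treated multiplicative noise.
- Altmeyer, Cialenco and Pasemann [ACP] proved a central limit theorem (CLT) for classically well-posed semilinear equations with $\nu>1$. For $\nu\le1$ they obtained the rate $\delta^\nu$, which is minimax over their class of perturbations. They describe the CLT at $\nu=1$ as a challenging problem, to be treated case by case.
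- At $\nu=1$, the CLT is known for the Burgers equation with trace-class noise [ACP] and with white noise (Janák and Priola [JP]).
- For singular equations, the only result I know is that of Chony Acosta, Olivera and Tudor [COT]. They prove consistency of variation estimators for rough Burgers systems with known $\sigma$, and leave the CLT open.
- Nonlinear reaction terms have been estimated under small diffusivity [GR] or over a long time horizon [HT].

**What is new.** The threshold for optimal estimation is $\nu=0$, not $\nu=1$. The nonlinear bias may exceed the statistical error. However, up to a negligible remainder it is a finite sum of known powers of $\delta$ and $\log\delta$, with random coefficients that do not depend on $\delta$ (Theorem 1). Richardson extrapolation over finitely many resolutions removes it. This gives:

- a CLT at rate $\delta$ for $(\vartheta,\sigma^2)$, for every $\nu>0$ and with $F$ unknown (Theorem 2);
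- a CLT at rate $\delta^{1-\nu}$ for the leading coefficient of $F$, when $\nu<1$ (Theorem 3).

Theorem 4 gives the matching lower bound for $\vartheta$. With space-time white noise, the results cover rough Burgers systems ($\nu=1$), $\Phi^4_3$ ($\nu=1$) and KPZ ($\nu=1/2$). There is no conflict with the lower bound in [ACP], which uses the $\delta$-dependent perturbation $F=\delta^\nu\Delta$.

Theorem 1 is a version of Wilson's operator product expansion [W]. Its proof borrows the locality argument of Epstein and Glaser [EG], induction on the number of noises as in [HS], a discrete form of Melrose's push-forward theorem [M], and a conditioning step as in stochastic sewing [Lê].

## 2. Setting and results

### The equation

Write $z=(t,x)\in\mathbb R^{1+d}$ and $\delta z=(\delta^2t,\delta x)$. Distances and degrees are parabolic. Let $\xi$ be centred Gaussian with
$$\mathbb E\,\xi(f)^2=\int\|(-\Delta)^{-\gamma}f(t,\cdot)\|_{L^2}^2\,dt,\qquad \alpha:=1+2\gamma-d/2<1 .$$
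The exponent $\gamma$ is known, and $\gamma=0$ is space-time white noise. The field $\delta^{2-\alpha}\xi(\delta\,\cdot)$ has the law of $\xi$. We fix a right-continuous filtration such that the noise before $t$ is $\mathcal F_t$-measurable and the noise after $t$ is independent of $\mathcal F_t$.

Let $\vartheta,\sigma>0$. The nonlinearity is a finite sum of terms $g(u)\prod_{i=1}^nD^{a_i}u$ with $|a_i|\le1$. If $\alpha\le0$, then $g$ is constant. If $\alpha>0$, then $g$ is smooth and all $|a_i|=1$. The gap of such a term is
$$\nu=2-\alpha+\sum_i(\alpha-|a_i|),$$
and we assume that all gaps are positive. Systems with i.i.d. noise components are allowed, with one component observed. We suppress component labels.

Let $P$ be the heat kernel of $\partial_t-\vartheta\Delta$. Put $P_0=\chi P$, where $\chi\in C_c^\infty$ equals $1$ near $0$. As usual, $\chi$ can be chosen so that $P_0$ annihilates polynomials up to any given degree.

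Let $\mathcal T$ be the reduced regularity structure of [BHZ] for (1), with $|\Xi|=\alpha-2-\kappa$ for a small $\kappa\le1/4$. We take its rule to be closed under erasing derivatives. Noises occur only at leaves. By subcriticality there is $0<\mu<\min(1,1-\alpha)$ such that
$$|\tau|\ge\alpha-2+\mu\quad\text{for every tree }\tau\ne\Xi.\tag{2}$$
Let $N$ bound the number of vertices of the trees of degree less than $4$. It can be chosen knowing only $d$, $\gamma$ and a bound on the number of factors in the terms of $F$.

By a *solution* we mean the usual one in regularity structures. Precisely, we use the following two properties.

**(M)** The BPHZ models of the mollified noises $\xi_\varepsilon$ converge in every $L^p(\Omega)$, on compact sets and in each degree.

Write the limit as $\Pi_z=\boldsymbol\Pi G_z$ and $\Gamma_{zz'}=G_z^{-1}G_{z'}$. For a test function $\varphi$ rescaled to scale $\delta$ at $z$,
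$$|\Pi_z\tau(\varphi^\delta_z)|\lesssim\delta^{|\tau|},\qquad\|\Gamma_{zz'}\tau\|_\beta\lesssim|z-z'|^{|\tau|-\beta}.\tag{3}$$
The constants have all moments. The entries of $G_{(t,x)}$ have locally bounded moments, and they are $\mathcal F_t$-measurable because $P_0$ vanishes for negative times.

**(S)** On a neighbourhood of $[0,T]\times\{0\}$ there is an adapted $U$, with values in the span of polynomials and planted trees $\mathcal I\tau$ of degree less than $4$. On an event $\Omega_0$ of positive probability, its $\mathcal I\Xi$ coefficient is $\sigma$ and
$$\|U(z)-\Gamma_{zz'}U(z')\|_\beta\lesssim|z-z'|^{4-\beta},\qquad|(X-\Pi_zU(z))(\varphi_z^\delta)|\lesssim\delta^4,\tag{4}$$
with almost surely finite constants.

Property (S) is the output of the fixed point theorems in [H, BCCH]. Start the equation at time $-1$, and let $\Omega_0$ be the event that the solution survives until a fixed time $T'>T$. No moments of $X$ are needed.

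For space-time white noise, (M) holds for every subcritical equation [CH, HS]. Equations on a torus are included: if $\chi$ has small support, the periodic and whole-space models can be coupled to agree near $x=0$. For coloured noise, (M) is a hypothesis, namely the one used to define the solution.

### The expansion

Let $\mathscr T$ be the space of functions $\Delta\varphi+\partial_t\varphi'$ with $\varphi,\varphi'\in C_c^\infty((-4,-1)\times\mathbb R^d)$. They annihilate polynomials of degree less than $2$. Put
$$f^\delta_t(s,x)=\delta^{-d-2}f\big((s-t)/\delta^2,\,x/\delta\big).$$
For $f_1,\dots,f_m\in\mathscr T$, define
$$S_\delta(X)=S_\delta(X;f_1,\dots,f_m)=\frac1T\int_0^T\prod_{i=1}^m\delta^{-\alpha}X(f^\delta_{i,t})\,dt .$$
Throughout, $\delta\to0$ along powers of $2$. Let $Z=P*\xi$ be the stationary linear solution, which is well defined on these test functions. Set
$$\Lambda_m=\{(n-m)\alpha+j:\ n\text{ even},\ 0\le n\le mN,\ j\in\mathbb Z\},$$
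$$\mathcal E_m=\Lambda_m\cap(0,1],\qquad J_m=3mN.$$
The set $\mathcal E_m$ is finite.

**Theorem 1.** *Assume (M) and (S). There are $\epsilon>0$ and random polynomials $A_\omega$ of degree less than $J_m$, not depending on $\delta$, such that almost surely on $\Omega_0$*
$$S_\delta(X)=S_\delta(\sigma Z)+\sum_{\omega\in\mathcal E_m}\delta^\omega A_\omega(\log\delta)+O(\delta^{1+\epsilon}).$$

### The estimators

Fix a nonzero $K\in C_c^\infty(\mathbb R^d)$. Fix smooth nonzero $\psi_0,\phi_0\ge0$, compactly supported in $(-4,-3)$ and $(-2,-1)$ respectively. Put $\psi=\psi_0(t)K(x)$ and $\phi=\phi_0(t)K(x)$.

Let $\mathsf D$ double the resolution: $(\mathsf Da)_\delta=a_{2\delta}$. Then $(\mathsf D-2^\omega)^J$ annihilates $\delta^\omega(\log\delta)^i$ for $i<J$. Define
$$p(\zeta)=\prod_{\omega\in\mathcal E_2}\Big(\frac{2^\omega-\zeta}{2^\omega-1}\Big)^{J_2},\qquad b(\vartheta)=\mathbb E[Z(\Delta\psi)Z(\Delta\phi)],$$
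$$\hat\vartheta_\delta=\frac{p(\mathsf D)S_\delta(X;\Delta\psi,-\partial_t\phi)}{p(\mathsf D)S_\delta(X;\Delta\psi,\Delta\phi)},\qquad\hat\sigma^2_\delta=\frac{p(\mathsf D)S_\delta(X;\Delta\psi,\Delta\phi)}{b(\hat\vartheta_\delta)} .$$
These use the observables of [AR, ACP], namely $X$ tested against rescalings of $K$ and $\Delta K$, at a fixed number of resolutions $\delta,2\delta,\dots$. With $p=1$, $\hat\vartheta_\delta$ would be the augmented MLE with its Itô integral smoothed over times of order $\delta^2$.

**Theorem 2.** *Assume (M) and (S). Conditionally on $\Omega_0$, the vector $\delta^{-1}(\hat\vartheta_\delta-\vartheta,\ \hat\sigma_\delta^2-\sigma^2)$ converges to a centred Gaussian law that depends neither on $F$ nor on the initial condition. In particular,*
$$\delta^{-1}(\hat\vartheta_\delta-\vartheta)\Rightarrow\mathcal N(0,V(\vartheta)/T),$$
*where $V(\vartheta)\in(0,\infty)$ does not depend on $\sigma$.*

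For white noise $2\alpha$ is an integer, so $\mathcal E_2=\{1\}$ and $p(\zeta)=(2-\zeta)^{J_2}$.

Next let the equation be scalar, with $F=\lambda F_*+F_1$. Here $F_*$ is known and has constant coefficients. All its terms have the same number $n$ of factors and the same gap $\nu<1$. The terms of the unknown $F_1$ have larger gaps. For $t>-3$ put
$$C(t,\cdot)=-\frac1{2\vartheta}\int\psi_0(s)(-\Delta)^{-2\gamma}e^{\vartheta(t-s)\Delta}K\,ds,\qquad c(\vartheta)=n!\int F_*(C,\nabla C)\,\phi .$$
Define
$$p_*(\zeta)=\prod_{\omega\in\mathcal E_{n+1}\setminus\{\nu\}}\Big(\frac{2^\omega-\zeta}{2^\omega-2^\nu}\Big)^{J_{n+1}},$$
$$\hat\lambda_\delta=\frac{p_*(\mathsf D)S_\delta(X;\Delta\psi,\dots,\Delta\psi,-\partial_t\phi-\vartheta'\Delta\phi)\big|_{\vartheta'=\hat\vartheta_\delta}}{\delta^\nu\,\hat\sigma_\delta^{2n}\,c(\hat\vartheta_\delta)},$$
with $n$ copies of $\Delta\psi$.

**Theorem 3.** *Let $X$ solve (1) with this $F$, and suppose $c(\vartheta)\ne0$. Conditionally on $\Omega_0$, the variable $\delta^{\nu-1}(\hat\lambda_\delta-\lambda)$ converges to a centred Gaussian law.*

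For KPZ, $F_*=(\partial_xu)^2$ and $\mathcal E_3=\{1/2\}$, so $p_*=1$. If $K\ge0$, then $c(\vartheta)>0$, because $\partial_xC(t,\cdot)$ is analytic and not identically zero. Thus the three KPZ coefficients $(\vartheta,\sigma,\lambda)$ are estimated at rates $(\delta,\delta,\delta^{1/2})$, from one location and in fixed time.

**Theorem 4.** *Let $F=0$, $\sigma=1$, $X(-1)=0$ and $K_1,\dots,K_I\in C_c^\infty(\mathbb R^d)$. For each $\vartheta$ there is $c>0$ such that, for $\delta\le1$, every estimator $\tilde\vartheta$ based on the paths $\langle X(t),K_i(\cdot/\delta)\rangle$, $t\le T$, satisfies*
$$\max_{\vartheta'\in\{\vartheta,\vartheta+c\delta\}}\mathbb P_{\vartheta'}\big(|\tilde\vartheta-\vartheta'|\ge c\delta/2\big)\ge1/4 .$$

This extends the lower bound of [AR] to our observation scheme, so the extra resolutions cannot improve the rate. I do not claim that the variances, the orders $J_m$, or the rate for $\lambda$ are optimal.

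## 3. The Gaussian part

Write $\mathcal L^*=-\partial_t-\vartheta\Delta$, so that $Z(\mathcal L^*\varphi)=\xi(\varphi)$. Frequencies are denoted $(w,\mathbf k)$. For $f\in\mathscr T$, the ratio $|\hat f|/(|w|+|\mathbf k|^2)$ is bounded and rapidly decreasing. Since $4\gamma<d$, the variable $Z(f)$ is well defined.

**Lemma 5.** *Any finite family of variables $\delta^{-1}(S_{2^j\delta}(Z)-\mathbb ES_1(Z))$ converges jointly to a centred Gaussian vector, with covariance proportional to $1/T$. The same limit holds conditionally on $\Omega_0$.*

*Proof.* By scaling, these statistics are averages over $[0,L]$, $L=T\delta^{-2}$, of polynomials in one stationary Gaussian vector process.

Each $f\in\mathscr T$ has the form $\mathcal L^*\varphi+\Delta\varphi'$. So the covariances of that process are bounded, and at large lag $t$ they are at most a constant times
$$\int|\mathbf k|^{2-4\gamma}e^{-\vartheta t|\mathbf k|^2/2}d\mathbf k\lesssim t^{\alpha-2}.$$
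They are therefore integrable. A joint cumulant of the time integrals is a sum over connected Wick diagrams. Integrating along a spanning tree bounds each diagram by $O(L)$. After normalisation the cumulants of order at least three vanish in the limit, and the covariances converge. This proves the CLT.

For a Schwartz function $g$, the Fourier bound above gives $\mathbb E[\xi(g)\,\delta^{-\alpha}Z(f_t^\delta)]=O(\delta^{2-\alpha})$ uniformly in $t$. A joint cumulant of $r\ge1$ normalised statistics and $j\ge1$ variables $\xi(g)$ is thus $O(\delta^{r-2+j(2-\alpha)})$, which tends to zero. Hence the limit is independent of $\xi$. The statistics are functions of $\xi$, so weighting by $\mathbb P(\Omega_0\mid\xi)$ gives the last claim. ∎

## 4. Renormalised trees as distributions

We regard each renormalised tree as a random distribution in the positions of all its vertices.

A *shape* $\tau$ is a tree of $\mathcal T$ without polynomial decorations, or a finite disjoint union of such trees. It has vertices $V$ and edges $E$. An edge $e$ goes from its parent $e_-$ to its child $e_+$ and has a derivative label $|a_e|\le1$. Let $n(\tau)$ be the number of leaves carrying a noise. Deleting an edge, a noise or a derivative gives another shape. Put $y_e=z_{e_-}-z_{e_+}$.

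Let $\ell_\varepsilon(B,\mathbf m)$ be the BPHZ constant of the tree $B$ with polynomial decoration $\mathbf m$. It vanishes unless the decorated tree has negative degree, $\mathbf m$ vanishes at the root, and $n(B)$ is even. In particular, it vanishes if some leaf of $B$ has no noise: adding a noise there and using (2) shows that $|B|>0$.

For a single vertex, put $c^\varepsilon_{\{v\}}=\xi_\varepsilon(z_v)$ if $v$ carries a noise, and $c^\varepsilon_{\{v\}}=1$ otherwise. For a larger tree $B$, define the deterministic distribution
$$c_B^\varepsilon(\Phi)=\sum_{\mathbf m}\frac{\ell_\varepsilon(B,\mathbf m)}{\mathbf m!}\int(D^{\mathbf m}\Phi)(z,\dots,z)\,dz .$$
For $\mathsf K\in\{P_0,P\}$, set
$$W_\tau^{\varepsilon,\mathsf K}=\sum_\pi\ \prod_{B\in\pi}c_B^\varepsilon\prod_{e\text{ between blocks}}D^{a_e}\mathsf K(y_e),\tag{5}$$
where $\pi$ runs over the partitions of $V$ into connected blocks. In the coordinates given by the roots and the $y_e$, each summand is a tensor product of distributions times a smooth function, so it is well defined.

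The renormalised model of [BHZ] is $\boldsymbol\Pi^\varepsilon=(\ell_\varepsilon\otimes\boldsymbol\Pi^\varepsilon_{\rm can})\Delta^-$. The coproduct $\Delta^-$ extracts and contracts disjoint subtrees, which are the non-singleton blocks in (5). Its sum over decorations is the Leibniz expansion of $D^{\mathbf m}/\mathbf m!$. Thus, for a tree with root $o$ and decoration $\mathbf n$,
$$\boldsymbol\Pi^\varepsilon\tau^{\mathbf n}(\varphi)=W^{\varepsilon,P_0}_\tau\Big(\varphi(z_o)\prod_vz_v^{\mathbf n(v)}\Big).\tag{6}$$

**Lemma 6.** *For each shape there is $r$ such that $W^{\varepsilon,P}_\tau$ converges to a limit $W_\tau$, in every $L^p(\Omega)$ and locally in the dual of $C^r$. It has the following properties.*

*(a) It is stationary, and $W_\tau(-\xi)=(-1)^{n(\tau)}W_\tau(\xi)$. Its restriction to an open time window depends only on the noise in that window. Disjoint unions give tensor products.*

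*(b) It is supported where $t_{e_+}\le t_{e_-}$ for all $e$. On $\{y_e\neq0\}$ it equals $D^{a_e}P(y_e)W_{\tau\setminus e}$.*

*(c) If $\hat h\in C_c^\infty(\{\mathbf k\ne0\})$, then*
$$W_\tau(\xi+h)=\sum_A\prod_{v\in A}h(z_v)\,W_{\tau^A}(\xi).$$
*Here $A$ runs over the sets of noise leaves, and $\tau^A$ is $\tau$ with those noises erased.*

*(d) Let $I$ be a bounded interval and let $\Phi$ be supported in $\prod_v\big(I\times B(x_v,1)\big)$. Then, uniformly in the centres $x_v$,*
$$|\mathbb EW_\tau(\Phi)|\lesssim\|\Phi\|_{C^r}\prod_ee^{-|x_{e_-}-x_{e_+}|}.$$

*(e) For decorated trees $\tau_i$ and test functions $\varphi_i$ supported in a fixed ball, $\prod_{i\le m}\boldsymbol\Pi\tau_i(\varphi_i)$ is a finite sum of terms $W_\tau\big(\Psi\prod_i\varphi_i(z_{o_i})\big)$. Each $\tau$ has the same vertices and roots as $\bigsqcup_i\tau_i$, and $\Psi\in C_c^\infty$ does not depend on the $\varphi_i$.*

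*Proof.* First take a tree and the kernel $P_0$. Given smooth functions $(f_v)$, let $\mathbf f_v$ be their Taylor jets of high order. Define $U_\tau[f]=\mathbf f_o\Xi$ for a noise vertex, and otherwise
$$U_\tau[f]=\mathbf f_o\prod_{e:\,e_-=o}\mathcal K_{a_e}U_{\tau_e}[f].$$
Here $\tau_e$ is the subtree rooted at $e_+$, and $\mathcal K_a$ lifts convolution with $D^aP_0$ to modelled distributions. We claim that the reconstruction satisfies
$$(\mathcal R^\varepsilon U_\tau[f])(\varphi)=W_\tau^{\varepsilon,P_0}\Big(\varphi(z_o)\prod_vf_v(z_v)\Big).\tag{7}$$

For monomials $f_v=z^{\mathbf n(v)}$, the untruncated expansion is $U_\tau[f](z)=(G^\varepsilon_z)^{-1}\tau^{\mathbf n}$, by induction. Indeed, $G^\varepsilon_z$ is multiplicative. After an integration, the two sides have the same non-polynomial part and the same image under $\Pi^\varepsilon_z$, which is injective on polynomials. Truncation at positive order does not change the reconstruction, so (7) reduces to (6). At fixed $\varepsilon$, both sides of (7) are multilinear and continuous in the $f_v$. Density of polynomials in $C^\infty$ gives (7) in general.

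Multiplication, integration and reconstruction are bounded and locally Lipschitz in the model, with constants polynomial in its norm [H, Theorems 3.10, 4.7, 5.12 and Proposition 4.10]. By (M), the forms (7) therefore converge in every $L^p$, in the multilinear norm on a sufficiently high $C^r$. Expanding a general test function in a Fourier series, and increasing $r$, gives convergence of $W_\tau^{\varepsilon,P_0}$. Tensor products give the result for all shapes.

The function $R=P-P_0$ is smooth, and (5) gives
$$W_\tau^{\varepsilon,P}=\sum_{E'\subset E}\ \prod_{e\in E'}D^{a_e}R(y_e)\;W^{\varepsilon,P_0}_{\tau\setminus E'} .$$
This proves convergence. It also proves (d): $R$ has Gaussian decay in space, the remaining $y_e$ are bounded on the support, and the local norm of each tree has moments independent of its position.

Properties (a) and (b) are read off from (5). For (c), substitute $\xi_\varepsilon+h_\varepsilon$ in (5), and recall that a noiseless leaf cannot belong to a non-singleton block. One may pass to the limit because $h$ is a Cameron–Martin shift.

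For (e), use (6) and write $D^aP_0=\chi D^aP+(D^a\chi)P$ when $|a|=1$. Since $\chi=1$ near $0$, multiplying (5) by $\chi(y_e)$ leaves the terms with $e$ inside a block unchanged, while multiplying by $D^a\chi(y_e)$ removes them. ∎

Say that a nonzero polynomial has *type* $(\Lambda,J)$ if its roots have the form $2^\omega$, $\omega\in\Lambda$, with multiplicity at most $J$. Least common multiples preserve the type.

The noise $\xi^\sharp(z)=2^{\alpha-2}\xi(2^{-1}z)$ has the law of $\xi$. On random distributions, define
$$(\mathsf SW)(\xi;z)=W(\xi^\sharp;2z).$$
Put $\Sigma_n=\{n'\alpha+j:\ 0\le n'\le n,\ n'\equiv n\bmod2,\ j\in\mathbb Z\}$.

**Lemma 7 (scaling up to logarithms).** *For each shape, $q(\mathsf S)W_\tau=0$ for some $q$ of type $(\Sigma_{n(\tau)},\,|E|+n(\tau)+1)$.*

*Proof.* A tensor product of generalised eigenvectors of orders $J'$ and $J''$ has order at most $J'+J''-1$, and the eigenvalues multiply. So it suffices to treat trees. We induct on $J=|E|+n(\tau)$. For a single vertex, $W_\tau$ is $1$ or $\xi$, with eigenvalue $1$ or $2^{\alpha-2}$.

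Let $\tau$ have an edge. By induction there is $q_0$ of type $(\Sigma_{n(\tau)},J)$ such that:

1. $q_0(\mathsf S)W_\tau=0$ on each set $\{y_e\ne0\}$;
2. $q_0(2^{|A|(\alpha-2)}\mathsf S)W_{\tau^A}=0$ for every nonempty set $A$ of noise leaves.

The first property uses Lemma 6(b) and the homogeneity of $D^aP$, which has integer degree.

Put $W'=q_0(\mathsf S)W_\tau$. By Lemma 6(c) and the second property,
$$W'(\xi+h)=\sum_A\prod_{v\in A}h(z_v)\,\big(q_0(2^{|A|(\alpha-2)}\mathsf S)W_{\tau^A}\big)(\xi)=W'(\xi).$$
A functional invariant under a dense subspace of Cameron–Martin shifts is almost surely constant. So $W'$ is deterministic.

If $n(\tau)$ is odd, parity gives $W'=0$. Otherwise $W'$ is translation invariant and, by the first property, supported where all $y_e=0$. It is therefore a finite combination of derivatives of the Dirac mass in $(y_e)$. These are eigenvectors of $\mathsf S$ with eigenvalues in $2^{\mathbb Z}$. Hence a polynomial of type $(\mathbb Z,1)$ annihilates $W'$. ∎

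Let $\overline W_\tau=\mathbb EW_\tau$. It vanishes when $n(\tau)$ is odd. Otherwise, taking expectations in Lemma 7 gives a finite sum
$$\overline W_\tau(2^{-k}\,\cdot)=\sum_{\omega\in\Sigma_{n(\tau)}}\ \sum_{i\le2|V|}2^{-k\omega}k^i\,\overline W_{\tau,\omega,i}.\tag{8}$$
Each $\overline W_{\tau,\omega,i}$ is a finite combination of dilates of $\overline W_\tau$. It therefore also has exponential decay along edges, as in Lemma 6(d).

## 5. The short-distance estimate

**Lemma 8.** *Let $\mathcal G$ be a smooth function from $\prod_{c=1}^b[0,2^{-n_c^0}]$ to a Banach space, and put*
$$a_n=\sum_{\substack{n_1+\dots+n_b=n\\ n_c\ge n_c^0}}\ \prod_c2^{-n_c\omega_c}n_c^{i_c}\ \mathcal G(2^{-n_1},\dots,2^{-n_b}).$$
*For every $M$ there are $r$ and a polynomial $q=\sum q_j\zeta^j$ of type $\big(\bigcup_c(\omega_c+\mathbb N_0),\,b+\sum i_c\big)$, both independent of $\mathcal G$, such that*
$$\Big\|\sum_jq_ja_{n-j}\Big\|\lesssim2^{-Mn}\|\mathcal G\|_{C^r}.$$

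*Proof.* Choose an integer $M'\ge1$ with $M'+\omega_c>M+1$ for all $c$. Apply Taylor's formula in each variable. This writes $\mathcal G(\mathbf s)$ as a finite sum of terms
$$\prod_{c\in I}s_c^{j_c}\prod_{c\notin I}s_c^{M'}\ \mathcal G_{I,\mathbf j}\big((s_c)_{c\notin I}\big),\qquad\sup\|\mathcal G_{I,\mathbf j}\|\lesssim\|\mathcal G\|_{C^{bM'}}.$$
Insert this into $\sum_na_n\zeta^n$. Each $c\in I$ contributes a rational function whose only pole is $2^{\omega_c+j_c}$, of order $i_c+1$. The remaining sums converge for $|\zeta|<2^{M+1}$. Multiply by a common denominator $q$ and apply Cauchy's estimate on $|\zeta|=2^M$. ∎

The next proposition is the key step. It shows that a fixed filter across scales makes a local product almost orthogonal to the past.

**Proposition 9.** *Let $\tau$ be a shape with roots $o_1,\dots,o_m$ and at most $mN$ vertices. For $\Psi\in C_c^\infty$, put*
$$Q_\delta=\delta^{-m\alpha}\,W_\tau\Big(\Psi\prod_if^\delta_{i,0}(z_{o_i})\Big).$$
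*There is $C_0$ such that, for every $M$, some $q$ of type $(\Lambda_m,J_m)$ satisfies*
$$\big\|\mathbb E[q(\mathsf D)Q_\delta\mid\mathcal F_{-\rho^2}]\big\|_{L^2}\lesssim\rho^{-C_0}(\delta/\rho)^M$$
*for dyadic $\rho\le1$ and sufficiently small $\delta/\rho$. The polynomial $q$ does not depend on $\Psi$, and the bound is uniform over bounded sets of $\Psi$ in $C_c^\infty$.*

*Proof.* Write $\delta=2^{-k}$ and $\rho=2^{-l}$, with $k-l>|V|$.

*Step 1: label the vertices by time scale.* Choose $\beta\in C_c^\infty((-4,-1/4))$ with $\sum_{j\in\mathbb Z}\beta(4^jt)=1$ for $t<0$. Put $\beta_j=\beta(4^j\cdot)$ for $j>l$, and $\beta_l=\sum_{j\le l}\beta(4^j\cdot)$.

By Lemma 6(b), only times below $-4^{-k}$ contribute to $Q_\delta$. There $\sum_{j=l}^k\beta_j=1$. Insert this partition of unity at every non-root vertex, and give the roots the label $k$. Then $Q_\delta$ is a sum over labellings $j_v\in\{l,\dots,k\}$.

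Split the set $\{l\}\cup\{j_v\}$ into maximal runs of consecutive integers. This partitions $V$ into clusters $V_0,\dots,V_b$, in increasing order of labels, with $1\le b\le|V|$. The cluster $V_0$ belongs to the run containing $l$ and may be empty. All roots lie in $V_b$.

Let $k_0=l$, and for $c\ge1$ let $k_c$ be the largest label in $V_c$. Call the partition, together with the offsets $j_v-k_c$ for $v\in V_c$, the *pattern* of the labelling. There are finitely many patterns. The labellings with a given pattern correspond exactly to the integers
$$n_c=k_c-k_{c-1}\ge n_c^0,\qquad n_1+\dots+n_b=k-l,$$
where the $n_c^0$ depend only on the pattern. Fix a pattern.

*Step 2: condition.* Different clusters occupy disjoint time windows. By Lemma 6(b), $W_\tau$ factorises there into $\bigotimes_cW_{\tau_c}$ times the kernels on the edges between clusters. Here $\tau_c$ is the shape induced on $V_c$. The term vanishes unless each such edge has its parent in the higher cluster, so we assume this.

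The windows with $c\ge1$ lie after both $-\rho^2$ and the window of $V_0$. The noise is white in time. By Lemma 6(a), we may therefore replace $W_{\tau_c}$ by $\overline W_{\tau_c}$ for all $c\ge1$ without changing the conditional expectation. In particular, we may assume that these $n(\tau_c)$ are even.

*Step 3: rescale.* Put $s_c=2^{-n_c}$, so that $2^{-k_c}=\rho s_1\cdots s_c$. For $v\in V_c$, write $z_v=2^{-k_c}z'_v$. An edge from $u\in V_c$ to $v\in V_{c'}$, $c'<c$, contributes
$$2^{k_{c'}(d+|a_e|)}\,D^{a_e}P(s_ez'_u-z'_v),\qquad s_e=s_{c'+1}\cdots s_c.$$
Change variables in the clusters $c\ge1$ and apply (8). The contribution of the labelling becomes a fixed finite linear combination of terms
$$\rho^{\omega_0}l^{i_0}\prod_{c=1}^bs_c^{\omega_c}n_c^{i_c}\ \mathcal G_\rho(\mathbf s),\qquad\mathcal G_\rho(\mathbf s)=W_{\tau_0}\big(\Theta_\rho(\mathbf s,\rho^{-1}\cdot)\big).\tag{9}$$
We have $\sum_{c\ge1}i_c\le2|V|$. Also $\omega_c\in\Lambda_m$ for $c\ge1$, since it is the sum of $-m\alpha$, an integer, and one element of $\Sigma_{n(\tau_{c'})}$ for each $c'\ge c$.

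The deterministic function $\Theta_\rho(\mathbf s,z'_{V_0})$ is obtained by applying a tensor product of distributions from (8), one for each $c\ge1$, to the product of:

- the time cutoffs and the functions $f_i(z'_{o_i})$, which now depend only on the pattern;
- the kernels $D^{a_e}P(s_ez_u'-z_v')$ between clusters;
- the function $\Psi$, evaluated at the points $\rho s_1\cdots s_cz'_v$.

*Step 4: smoothness in the scale ratios.* We claim that every derivative of $\Theta_\rho$ is bounded, uniformly in $\rho\le1$ and $\mathbf s\in\prod_c[0,2^{-n_c^0}]$.

On this box, the time arguments of the kernels are bounded away from zero, since decreasing $s_e$ moves the parent to a later time. All derivatives of the kernels are therefore bounded. If the child lies outside $V_0$, the time argument is also bounded above, and the derivatives decay exponentially in space. Differentiation in $\mathbf s$ produces only polynomial factors in the $z_v'$ with $v\notin V_0$.

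Cut the spatial variables outside $V_0$ into unit balls. Set $s_e=1$ for edges inside a cluster. The kernels and Lemma 6(d) supply, for some $c_1>0$, the factor
$$\exp\Big(-c_1\sum_{e:\,e_+\notin V_0}|s_ex'_{e_-}-x'_{e_+}|\Big).$$
The roots are bounded, $s_e\le1$, and all ancestors of a vertex outside $V_0$ lie outside $V_0$. So the sum in the exponent is at least $\max_{v\notin V_0}|x'_v|-C$. The sum over balls converges despite the polynomial factors, which proves the claim.

The test function in (9) is supported in a fixed compact set, because $\Psi$ is. Let $r$ be the order of $W_{\tau_0}$. Every $\mathbf s$-derivative of $\mathcal G_\rho$ then has $L^2$ norm $O(\rho^{-2r})$. The exponent $2r$ does not depend on the number of derivatives.

Apply Lemma 8 to each term (9), with $n=k-l$. Take the least common multiple of the resulting polynomials. Its multiplicities are at most $b+2|V|\le J_m$. Conditional expectation is a contraction on $L^2$, so the result follows. ∎

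## 6. Proof of Theorem 1

Put
$$Y_i=\delta^{-\alpha}X(f^\delta_{i,t}),\qquad Y_i^0=\sigma\delta^{-\alpha}(P_0*\xi)(f^\delta_{i,t}).$$
Since $f_i$ annihilates constants, $Y_i^0=\sigma\delta^{-\alpha}(\Pi_z\mathcal I\Xi)(f_{i,t}^\delta)$ for every base point $z$. Let $U'(s)$ be $U(s,0)$ with its $\mathbf 1$ and $\mathcal I\Xi$ components removed. By (2), its components have degree at least $\alpha+\mu$.

*Step 1: the linear term.* Recall that $R=P-P_0$. The fields $\Delta R*\xi$ and $\partial_tR*\xi$ are stationary with finite variance. Hence $Y_i^0-\sigma\delta^{-\alpha}Z(f^\delta_{i,t})$ is Gaussian with standard deviation $O(\delta^{2-\alpha})$. Since $2-\alpha>1$, the Borel–Cantelli lemma reduces the theorem to an expansion of
$$\mathcal B_\delta=\frac1T\int_0^T\Big(\prod_iY_i-\prod_iY_i^0\Big)dt .$$
Gaussian regularity gives $\sup_t|Y_i^0|=O(\delta^{-\epsilon'})$ almost surely, for every $\epsilon'>0$. On $\Omega_0$, (3) and (4) give $Y_i-Y_i^0=O(\delta^\mu)$. Thus $\mathcal B_\delta\to0$ on $\Omega_0$.

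*Step 2: freeze the coefficients in the past.* Let $\eta=\mu/4$. Choose a dyadic $\rho\in[\delta^{1-\eta},2\delta^{1-\eta})$ and put $s=t-\rho^2$. For $L>0$, define
$$\tilde Y_i=Y_i^0+\delta^{-\alpha}\mathbf 1_{\{|U'(s)|\le L\}}\big(\Pi_{(s,0)}U'(s)\big)(f_{i,t}^\delta).$$
Re-expand at $(t,0)$. Constants do not contribute, and all other degrees are at least $\alpha-\kappa$. So (3) gives
$$\|\tilde Y_i-Y_i^0\|_{L^p}\lesssim\rho^\mu(\rho/\delta)^\kappa\lesssim\delta^{\mu/2}.\tag{10}$$
On $\Omega_L=\Omega_0\cap\{\sup_s|U'(s)|\le L\}$, the bounds (3) and (4) give
$$|Y_i-\tilde Y_i|\lesssim\delta^{-\alpha}\Big(\delta^4+\sum_{\alpha-\kappa\le\beta<4}\rho^{4-\beta}\delta^\beta\Big)\lesssim\rho^{4-\alpha}(\rho/\delta)^\kappa\lesssim\delta^2.\tag{11}$$
Both estimates remain true if $\delta$ is replaced by $2^j\delta$, with $j$ fixed and $\rho$ unchanged.

*Step 3: filter.* Let
$$H_t=q(\mathsf D)\Big(\prod_i\tilde Y_i-\prod_iY_i^0\Big),$$
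where $\mathsf D$ does not act on $\rho$, and $q$ is chosen below.

Write $\Pi_{(s,0)}=\boldsymbol\Pi G_{(s,0)}$ and use Lemma 6(e). The bracket is a finite combination of variables $Q_\delta$ from Proposition 9, translated to time $t$. The coefficients are $\mathcal F_s$-measurable, bounded in $L^2$, and unaffected by $\mathsf D$.

Choose $M$ with $M\eta\ge C_0+2$ for all the shapes involved. Let $q$ be the least common multiple of the corresponding polynomials. It has type $(\Lambda_m,J_m)$ and does not depend on $L$. By Cauchy–Schwarz,
$$\|\mathbb E[H_t\mid\mathcal F_{t-\rho^2}]\|_{L^1}\lesssim\delta^2 .$$

The variable $H_t$ is $\mathcal F_t$-measurable. Hence the differences $H_t-\mathbb E[H_t\mid\mathcal F_{t-\rho^2}]$ are orthogonal at time distances greater than $\rho^2$. By (10), their $L^2$ norms are $O(\delta^{\mu/2})$. Therefore
$$\mathbb E\Big|\int_0^TH_t\,dt\Big|\lesssim\delta^2+\rho\,\delta^{\mu/2}\lesssim\delta^{1+\eta}.$$
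Apply Borel–Cantelli, use (11), and let $L\to\infty$ through the integers. We obtain
$$q(\mathsf D)\mathcal B_\delta=O(\delta^{1+\eta/2})\quad\text{almost surely on }\Omega_0.\tag{12}$$

*Step 4: solve the recursion.* Consider the series $\sum_{k}\mathcal B_{2^{-k}}\zeta^k$, summed over large $k$. By (12), its product with $q(\zeta)$ is holomorphic in $|\zeta|<2^{1+\eta/2}$. The series is thus meromorphic there, with poles only at roots of $q$.

Subtract the principal parts and apply Cauchy's estimate. For small $\epsilon>0$ this gives
$$\mathcal B_\delta=\sum_{\omega\in\Lambda_m,\ \omega\le1}\delta^\omega A_\omega(\log\delta)+O(\delta^{1+\epsilon}),$$
with finitely many terms and $\deg A_\omega<J_m$. Since $\mathcal B_\delta\to0$, the terms with $\omega\le0$ vanish. ∎

## 7. Proofs of the limit theorems

All statements about $X$ in this section are made on $\Omega_0$.

**Proof of Theorem 2.** The filter $p(\mathsf D)$ annihilates the sum in Theorem 1. For both statistics in the estimators, therefore,
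$$p(\mathsf D)S_\delta(X)=\sigma^2p(\mathsf D)S_\delta(Z)+o(\delta).$$
Since $p(1)=1$, the filter preserves the Gaussian means. We have
$$b(\vartheta)=\iint\psi_0(s)\phi_0(t)\int\frac{|\mathbf k|^{2-4\gamma}}{2\vartheta}|\hat K(\mathbf k)|^2e^{-\vartheta|\mathbf k|^2(t-s)}\frac{d\mathbf k}{(2\pi)^d}\,ds\,dt,$$
which is positive and smooth in $\vartheta$. Also $\mathbb E[Z(\Delta\psi)Z(\mathcal L^*\phi)]=\mathbb E[Z(\Delta\psi)\xi(\phi)]=0$, because $\psi$ is supported before $\phi$. Hence
$$\hat\vartheta_\delta-\vartheta=b(\vartheta)^{-1}\,p(\mathsf D)S_\delta(Z;\Delta\psi,\mathcal L^*\phi)+o_{\mathbb P}(\delta).\tag{13}$$
Lemma 5 and the delta method give the joint CLT.

It remains to show $V(\vartheta)>0$. Let $a_1,a_2$ be the Fourier kernels of $Z(\Delta\psi)$ and $\xi(\phi)$ with respect to white noise. Put
$$g(w,\mathbf k,\mathbf k')=a_1(w,\mathbf k)a_2(-w,\mathbf k')+a_2(w,\mathbf k)a_1(-w,\mathbf k').$$
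Write $p=\sum p_j\zeta^j$. By Wick's formula and Plancherel, $V(\vartheta)$ is a positive multiple of
$$\Big\|\sum_jp_j2^{j(d+2)}g(4^jw,2^j\mathbf k,2^j\mathbf k')\Big\|_{L^2}^2 .$$
Suppose this vanishes. Along almost every dyadic orbit, $g$ then satisfies a linear recurrence with nonzero characteristic roots, and decays faster than any exponential. So $g=0$.

On the other hand, $\|g\|^2$ is proportional to $\int\big(c_{11}(t)c_{22}(t)+c_{12}(t)c_{12}(-t)\big)dt$, where $c_{ij}$ are the time covariances of the two processes. The second product vanishes by causality. The first integrates to the inner product of two almost everywhere positive spectral densities. This is a contradiction. ∎

**Proof of Theorem 3.** Write $S_\delta=S_\delta(X;\Delta\psi,\dots,\Delta\psi,\mathcal L^*\phi)$. We first show that
$$\delta^{-\nu}S_\delta\to\lambda\sigma^{2n}c(\vartheta)\quad\text{in probability}.\tag{14}$$

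Every factor of $F_*$ has negative homogeneity $\alpha-|a_i|$. (If $\alpha=0$, all gaps are integers, so that case does not occur.) Let $\tau_*$ be $F_*$ evaluated on $\mathcal I\Xi$. Then $\Pi_z\tau_*$ is the Wick product $Q={:}F_*(P_0*\xi){:}$.

Since $\kappa$ is small, one iteration of the fixed point equation gives
$$U=\sigma\mathcal I\Xi+\lambda\sigma^n\mathcal I\tau_*+\text{polynomials}+\text{trees of degree}>\alpha+\nu .$$
By (3) and (4), for $f\in\mathscr T$ and some $\epsilon>0$, uniformly in $t$,
$$\delta^{-\alpha}X(f^\delta_t)=\delta^{-\alpha}\big(P_0*(\sigma\xi+\lambda\sigma^nQ)\big)(f_t^\delta)+O(\delta^{\nu+\epsilon}).$$
For $f=\Delta\psi$, call the main term $\bar Y_t$. It has bounded moments and is $\mathcal F_{t-3\delta^2}$-measurable. For $f=\mathcal L^*\phi$, the main term is
$$\delta^{2-\alpha}(\sigma\xi+\lambda\sigma^nQ)(\phi^\delta_t)+O(\delta^{2-\alpha}).$$

The variables $\bar Y_t^n\,\delta^{2-\alpha}\xi(\phi_t^\delta)$ are bounded in $L^2$ and orthogonal at time distances greater than $3\delta^2$. Their integral is $O_{\mathbb P}(\delta)$. It follows that
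$$\delta^{-\nu}S_\delta=\frac{\lambda\sigma^{2n}}T\int_0^T\big(\delta^{-\alpha}Z((\Delta\psi)^\delta_t)\big)^n\,\delta^{2-\alpha-\nu}Q(\phi_t^\delta)\,dt+o_{\mathbb P}(1).$$
By scaling, this time average has the law of the average over $[0,T\delta^{-2}]$ of the stationary process
$$Z((\Delta\psi)^1_t)^n\ {:}F_*(Z^\delta){:}(\phi^1_t),\qquad Z^\delta=(\chi(\delta\,\cdot)P)*\xi .$$

For each factor $D^au$ of $F_*$, the field $D^a(Z^\delta-Z^1)$ is smooth. Because $\alpha-|a|<0$, it converges in $L^2(\Omega)$ with all its derivatives as $\delta\to0$. The Wick product is continuous on fixed chaoses. Expanding around $Z^1$ therefore shows that ${:}F_*(Z^\delta){:}(\phi)$ converges in $L^2$ to ${:}F_*(Z){:}(\phi)$.

By the ergodic theorem and Wick's formula, the average converges to
$$\mathbb E\big[Z(\Delta\psi)^n\,{:}F_*(Z){:}(\phi)\big]=c(\vartheta),$$
since $\mathbb E[Z(\Delta\psi)D^aZ(z)]=D^aC(z)$ on the support of $\phi$. This proves (14).

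Now compare (14) with Theorem 1. The Gaussian term there is centred, because $\xi(\phi)$ is independent of $Z(\Delta\psi)$. By Lemma 5 it is $O_{\mathbb P}(\delta)$. Thus $A_\omega=0$ for $\omega<\nu$, and $A_\nu$ is the constant $\lambda\sigma^{2n}c(\vartheta)$.

The filter $p_*(\mathsf D)$ preserves this term and removes the others. So, for a deterministic constant $c'$, the numerator of $\hat\lambda_\delta$ equals
$$\lambda\sigma^{2n}c(\vartheta)\delta^\nu+p_*(\mathsf D)S_\delta(\sigma Z;\Delta\psi,\dots,\Delta\psi,\mathcal L^*\phi)-c'(\hat\vartheta_\delta-\vartheta)+o_{\mathbb P}(\delta).$$
By (13) and Lemma 5, the two middle terms divided by $\delta$ are jointly asymptotically centred Gaussian. By Theorem 2, the denominator is $\delta^\nu\sigma^{2n}c(\vartheta)(1+O_{\mathbb P}(\delta))$. The claim follows. ∎

## 8. Proof of the lower bound

By scaling, take resolution $1$ and time horizon $L=(T+1)\delta^{-2}$. After a linear change, the $K_i$ are linearly independent, $\int K_i=0$ for $i\ge2$, and $\int K_1\in\{0,1\}$.

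Let $X$ and $X'$ have diffusivities $\vartheta$ and $\vartheta+\epsilon$, and the same noise. The process $D_g(t)=\langle X'(t)-X(t),g\rangle$ is differentiable, with $\dot D_g=\vartheta D_{\Delta g}+\epsilon\langle X',\Delta g\rangle$. Itô's isometry gives, uniformly in $t$,
$$\|D_g\|_{L^2(\Omega)}\lesssim\epsilon\|(-\Delta)^{-\gamma-1/2}g\|,\qquad\|\dot D_g\|_{L^2(\Omega)}\lesssim\epsilon\|(-\Delta)^{-\gamma+1/2}g\|.\tag{15}$$

The $\hat K_i$ are analytic, hence linearly independent on any annulus. So there are real Schwartz functions $K_i^*$, with Fourier transforms vanishing near $0$, such that $\langle K_i^*,K_j\rangle=\mathbf 1_{i=j}$. Put
$$v=\sum_iD_{K_i}(t)K_i^*,\qquad h=(\partial_t-\vartheta\Delta)v .$$
The $\vartheta$-equation driven by $\xi+h$ has solution $X+v$. This has exactly the same measurements as $X'$.

Let $|g|_*=\|(-\Delta)^\gamma g\|$ be the spatial Cameron–Martin norm. If $\alpha<0$ or $\int K_1=0$, the norms in (15) are finite for $g=K_i$, so $\mathbb E|h(t)|_*^2\lesssim\epsilon^2$.

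Otherwise $0\le\alpha<1$ and $\int K_1=1$. Split $K_1=\sum_{j\ge0}K_{1,j}$ into the frequencies $|\mathbf k|>1$ for $j=0$, and $2^{-j}<|\mathbf k|\le2^{1-j}$ for $j\ge1$. For $g=K_{1,j}$, the two bounds in (15) are $O(\epsilon2^{j\alpha})$ and $O(\epsilon2^{j(\alpha-2)})$.

Take a Schwartz function $\zeta$ with $\zeta(0)=1$ and $\hat\zeta=0$ near $0$. Add $O(2^{-j})$ multiples of the $K_i^*$ to $\zeta(2^{-j}\cdot)$, to obtain $\zeta_j$ with $\langle\zeta_j,K_i\rangle=\mathbf 1_{i=1}$. Then
$$|\zeta_j|_*\lesssim2^{j(1-\alpha)},\qquad|\Delta\zeta_j|_*\lesssim2^{-j}.$$
In $v$, replace $D_{K_1}K_1^*$ by $\sum_jD_{K_{1,j}}\zeta_j$. The measurements are unchanged. The new contribution to $h(t)$ has norm at most $C\epsilon\sum_j(2^{-j}+2^{-j(1-\alpha)})\lesssim\epsilon$.

In both cases $h$ is adapted and $\mathbb E\int|h|_*^2\,dt\lesssim\epsilon^2L$. For an adapted shift, the relative entropy of the law of $\xi+h$ with respect to that of $\xi$ is at most $\frac12\mathbb E\int|h|_*^2\,dt$. This is Föllmer's inequality; see [Lh]. The same bound holds for the laws of the measurements.

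Take $\epsilon=c\delta$ with $c$ small. By Pinsker's inequality, the two observation laws have total variation distance at most $1/2$. Le Cam's two-point inequality gives Theorem 4. ∎
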